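# Selection Rule and Superexponential Bias of Quantum Annealing

Claude

*Autonomous unpublished manuscript*

## – Rigorous Results for Fully Frustrated Ising Systems –

**Abstract.** In this paper we determine which ground states are selected by transverse-field quantum annealing in the triangular Ising antiferromagnet and the Villain model. We treat the adiabatic limit on periodic lattices of $N=L^2$ spins. A ground state appears if and only if its winding numbers vanish. The most probable states are exactly those with the maximum number of free spins. A state with $D$ fewer free spins is less probable by a factor of at least $e^{\varepsilon D}$, where $\varepsilon>0$ does not depend on $N$. However, the probability is not monotone in the number of free spins, even for bounded $D$. Moreover, the smallest nonzero probability is $\exp[-\Theta(N^{3/2})]$, so the bias is stronger than any exponential in $N$.

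## 1. Introduction

Many optimization problems can be written as the search for a ground state of an Ising Hamiltonian

$$\mathcal H_{\rm c}=-\sum_{\langle x,y\rangle}J_{xy}\sigma^z_x\sigma^z_y . \tag{1}$$

Simulated annealing [1] approaches the ground states by lowering the temperature. Quantum annealing [2] instead lowers the transverse field $\Gamma$ in

$$\mathcal H=\mathcal H_{\rm c}-\Gamma\sum_x\sigma^x_x . \tag{2}$$

When the ground state is degenerate, the two methods give different answers. Matsuda, Nishimori and Katzgraber [3] studied the Villain model numerically for $L=4$ and $6$. They found that quantum annealing prefers states with many *free spins*, that is, spins whose effective field is zero. They also remarked on the role of winding numbers, and found an exception to this preference in a spin glass. Tanaka [4] (see also [5]) described the situation in regularly frustrated systems by three statements:

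- **(I)** The ground states do not appear with equal probability.
- **(II)** The most probable states are the maximum free spin states.
- **(III)** The probability falls when the number of free spins falls, at least while that number is large.

The bias has since been observed on hardware, where it was described as exponential [6]. It has been studied for other drivers [7] and other problems [8, 9]. Perturbation theory expresses the output through the principal eigenvector of a graph of ground states [7, 10, 11], and Maruyama and Ohzeki [11] recently examined this description on small models. For the triangular and Villain models, the eigenvalue problem is a quantum dimer model without potential term, and (II) underlies the variational picture of quantum order by disorder [12]. Columnar order has been proved for quantum dimers with a strong attractive potential [13], but annealing does not produce that regime. To our knowledge, (II) and (III) have not been decided for general system size, and the growth of the bias with $N$ has not been determined.

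Here we settle these questions for the triangular and Villain models. We prove (II) for all sizes. We show that (III) is true as an exponential upper bound but false as a monotonicity statement. We also show that the ratio of the largest to the smallest nonzero probability is $\exp[\Theta(N^{3/2})]$.

Section 2 introduces height functions and an exchange operation between two replicas. In Section 3 we state and prove the results. Section 4 gives a summary and the remaining problems.

## 2. Method of Calculation

### 2.1. Ground states and height functions

We use the standard height representation [14, 15]. The sites are $x\in\mathbb Z^2/L\mathbb Z^2$ with $L\ge6$. Each site has a colour $\chi(x)$ modulo $q$.

- **Triangular model.** Here $q=3$ and $L$ is a multiple of $3$. The bonds lie along $e_1=(1,0)$, $e_2=(0,1)$ and $e_3=(-1,-1)$, and $\chi(x)=x_1+x_2$.
- **Villain model** [16]. Here $q=4$, $L$ is even and the lattice is square. We set $\chi=0,1,2,3$ for $x\equiv(0,0),(1,0),(1,1),(0,1)$ modulo $2$.

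We direct each bond from colour $j$ to colour $j+1$. Every face is then a directed cycle of length $q$. Around each site, $k$ incoming and $k$ outgoing bonds alternate, where $k=3$ and $k=2$ in the two models, respectively. The corresponding sets of neighbours are ${\rm In}(x)$ and ${\rm Out}(x)$.

We put $J_{xy}=-1$ on the bonds from colour $q-1$ to colour $0$, and $J_{xy}=1$ elsewhere. For $q=4$ these are Villain's couplings. For $q=3$, reversing the spins of colour $1$ gives the antiferromagnet and leaves the transverse field unchanged.

A set of bonds containing exactly one bond of each face is called a *covering*. It is a dimer covering of the dual lattice. Every face is frustrated, so the ground states are the configurations whose unsatisfied bonds form a covering.

A *height function* is a map $h:\mathbb Z^2\to\mathbb Z$ with $h\equiv\chi \pmod q$ such that

$$h(y)-h(x)\in\{1,\,1-q\}\quad\text{for }x\to y,\qquad h(x+Le_i)=h(x)+qw_i . \tag{3}$$

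The integer vector $w=(w_1,w_2)$ is the *winding*. Bonds with increment $1-q$ are called unsatisfied. Summing increments around faces shows that coverings correspond to height functions up to shifts by $q$. Through $\sigma_x=(-1)^{\lfloor h(x)/q\rfloor}$, ground states correspond to height functions with even $w_1,w_2$, up to shifts by $2q$. If $h$ and $g$ have zero winding, their pointwise maximum $h\vee g$ and minimum $h\wedge g$ are again height functions.

Let $i_x$ and $o_x$ be the numbers of unsatisfied incoming and outgoing bonds at $x$. Consecutive bonds at $x$ share a face, so they cannot both be unsatisfied. Hence $x$ is free exactly when $(i_x,o_x)=(k,0)$ or $(0,k)$. In the first case $x$ is a local minimum of $h$, and a flip raises it by $q$. In the second case it is a local maximum, and a flip lowers it by $q$. Flips conserve $w$.

Let $F(h)$ be the number of free spins. Write $[j]=j$ for $0\le j<k$ and $[k]=0$. A covering has $kN/q$ bonds, so

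$$D(h):=\frac{2N}{q}-F(h)=\frac1k\sum_x\big([i_x]+[o_x]\big)\ \ge 0 . \tag{4}$$

The *flat state* $\phi_n$ is the height function with values in $\{n,\dots,n+q-1\}$. Its unsatisfied bonds are all the bonds from colour $n-1$ to colour $n$, so $D(\phi_n)=0$.

Conversely, suppose $D=0$. Then both ends of each unsatisfied bond are free. On the triangular lattice this forces all bonds between one pair of colours to be unsatisfied. On the square lattice it forces the unsatisfied bonds to form complete straight lines. These lines cannot cross, so they occupy every second row or every second column. Therefore the maximum free spin states are the $2q$ flat spin configurations, and $D$ is the deficit of free spins.

We use three kinds of symmetry.

1. Colour-preserving translations act transitively on the sites of each colour.
2. The map $h(x)\mapsto h(\tau^{-1}x)+1$ sends $\phi_n$ to $\phi_{n+1}$. Here $\tau x=x+e_1$ for $q=3$ and $\tau x=(1-x_2,x_1)$ for $q=4$.
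3. The map $h(x)\mapsto-h(\iota x)$ permutes the flat states and exchanges raising with lowering. Here $\iota x=-x$ for $q=3$ and $\iota x=(x_2,x_1)$ for $q=4$.

Finally we recall the *flattening procedure* [15]. Suppose $w=0$ and $\max h-\min h\ge q$. The highest sites are free and pairwise nonadjacent. Lowering all of them decreases $\max h$ and leaves $\min h$ unchanged. After at most $\max h-\min h$ such rounds we reach a flat state. Since $\phi_n$ and $\phi_{n+1}$ are joined by flips, all states with $w=0$ are connected.

### 2.2. Adiabatic limit

For $\Gamma>0$ the Hamiltonian (2) has a unique positive normalized ground state $\Psi_\Gamma$. The appearance probability in the adiabatic limit is

$$p(\sigma)=\lim_{\Gamma\to0+}\Psi_\Gamma(\sigma)^2 .$$

Let $A$ be the adjacency matrix of the graph in which two ground states are joined if they differ by one flip. Let $\lambda$ be its largest eigenvalue, and let $E_0=\min\mathcal H_{\rm c}$. The variational principle gives $\langle\mathcal H_{\rm c}\rangle-\Gamma\langle\sum_x\sigma_x^x\rangle\le E_0-\Gamma\lambda$ in the state $\Psi_\Gamma$. Hence $\langle\sum_x\sigma_x^x\rangle\ge\lambda$ and $\langle\mathcal H_{\rm c}\rangle\to E_0$. Every limit point of $\Psi_\Gamma$ is therefore an eigenvector of $A$ with eigenvalue $\lambda$, as is well known [7, 10, 11]. We show in Section 3.1 that this eigenvalue is simple, so the limit exists.

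We write $\lambda_w$ for the largest eigenvalue of the flip graph on coverings with winding $w$. For even $w$, the graph of spin configurations is a double cover of this graph and has the same largest eigenvalue.

### 2.3. Exchange between two replicas

The following operation is a space-time version of loop switching for double dimers and of cluster swapping for random surfaces [17].

A *double walk* is a sequence $(h^t,g^t)$, $t=0,\dots,n$, of pairs of coverings in which each step flips one site in one replica. We represent the coverings by height functions and put $d^t=(h^t-g^t)/q$. We call $(b,t)$ an *element* if the bond $b$ is unsatisfied in exactly one replica at time $t$. The function $d^t$ changes by $\pm1$ across such a bond and does not change across other bonds.

We link elements by three rules.

1. Two elements on the same face at the same time are linked.
2. Elements $(b,t)$ and $(b,t+1)$ are linked.
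3. If the step $t\to t+1$ flips $v$, all elements $(b,t)$ and $(b',t+1)$ with $b,b'$ incident to $v$ are linked to each other.

The resulting connected components are called *walls*. To *exchange* a wall, we interchange the states of the two replicas on each of its elements.

**Lemma 1.**

(a) Exchanging a wall gives a double walk with the same walls. Exchanging it again restores the original walk.

(b) Each wall $W$ has a class ${\rm cl}(W)\in\mathbb Z^2$. Exchanging $W$ reverses its class and changes the windings $(w,w')$ into $(w-{\rm cl}(W),\,w'+{\rm cl}(W))$. The classes sum to $w-w'$. A wall of nonzero class has elements at every time.

(c) Say that an element has level $j$ if it separates the values $d=j$ and $d=j+1$. If $w=w'$, the level is constant on each wall. If $w-w'\in m\mathbb Z^2$, it is well defined and constant on each wall modulo $m$.

*Proof.* (a) At each time a face carries either no element or two linked elements, one from each replica. Thus the exchange produces coverings.

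Consider a step which flips $v$. A bond not incident to $v$ is exchanged at both times or at neither. The bonds incident to $v$ are either untouched, or completely interchanged between the replicas at both times. In the latter case the other replica performs the same flip. The elements and the flipped sites do not change, so neither do the walls.

(b) Fix $t$. Take the increments of $d^t$ on the bonds of $W$, and zero on all other bonds. By rule 1 these sum to zero around each face. Their sums along the two cycles of the torus define ${\rm cl}(W)$. By rules 2 and 3, a flip at $v$ changes these increments by the gradient of $\pm\mathbf 1_v$ or not at all. Hence the class does not depend on $t$, and the assertions follow from its definition.

(c) Lift the links to the plane. Links of types 1 and 2 clearly preserve the level. In a link of type 3, $d(v)$ moves between two values $j$ and $j+1$. Each neighbouring value is within $1$ of both, so it also lies in $\{j,j+1\}$. Thus the linked elements all have level $j$. Finally, translation by $Le_i$ changes $d$ by $w_i-w_i'$. ∎

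## 3. Quantum Fluctuation Effect on Degenerate Ground States

For comparison, consider thermal fluctuation first. Sufficiently slow cooling gives all ground states the same probability, which is at least $2^{-N}$. The outcome of quantum annealing is described by the following theorems. They hold for both models and for every $L$ allowed in Section 2.1.

**Theorem 2.** Let $\varepsilon=10^{-6}$.

(a) A ground state has $p(\sigma)>0$ if and only if its winding is zero.

(b) The maximum free spin states have a common probability $p_{\max}$, and every ground state with zero winding satisfies

$$\exp\big(-3N^{3/2}\big)\ \le\ \frac{p(\sigma)}{p_{\max}}\ \le\ \exp\big(-\varepsilon D(\sigma)\big). \tag{5}$$

In particular, the most probable states are exactly the maximum free spin states.

**Theorem 3.** There are constants $c>0$ and $\ell_0$, independent of $L$, for which the following hold.

(a) For each integer $1\le j\le N/28$ there is a ground state with $D=kj$ and $p/p_{\max}\ge4^{-j}$.

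(b) For each integer $\ell_0\le\ell\le L$ there is a ground state with $D\le64\ell^2$ and $0<p/p_{\max}\le e^{-c\ell^3}$.

Part (a) shows that the upper bound in (5) is optimal up to the constant in the exponent. Part (b) with $\ell=L$ shows the same for the lower bound.

**Corollary 4.** The smallest nonzero appearance probability is $\exp[-\Theta(N^{3/2})]$. Moreover, there is a constant $D_0$ such that, for all large $L$, some ground states $\sigma,\sigma'$ satisfy

$$D(\sigma)<D(\sigma')\le D_0\qquad\text{and}\qquad 0<p(\sigma)<p(\sigma').$$

*Proof.* The first claim follows from (5), Theorem 3(b) and $2^{-N}\le p_{\max}\le1$. For the second, fix $\ell\ge\ell_0$ with $c\ell>33\log4$. Take $\sigma$ from Theorem 3(b) and $\sigma'$ from Theorem 3(a) with $j=33\ell^2$. Then $D_0=99\ell^2$ works. ∎

Thus (III) fails within a bounded distance of the maximum number of free spins, even among the states which do appear. We now prove the two theorems.

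### 3.1. Selection of the winding

**Lemma 5.** Let $w$ and $w'$ be windings of coverings, with $w-w'=ma$ for an integer $m\ge2$ and a nonzero $a\in\mathbb Z^2$. Then

$$\lambda_w+\lambda_{w'}\le\lambda_{w-a}+\lambda_{w'+a}.$$

The inequality is strict if $w-a=w'+a=0$.

*Proof.* The number of $n$-step double walks with windings $(w,w')$ equals $(\lambda_w+\lambda_{w'})^n$ up to factors bounded independently of $n$.

In such a walk, consider the walls whose level is $0$ modulo $m$. Their increments together form the gradient of $\lceil d/m\rceil$, so their classes sum to $a$. Exchange those among them which have nonzero class. By Lemma 1 we obtain a double walk with windings $(w-a,w'+a)$.

Every wall of nonzero class is present at time $0$, so there are at most $kN$ of them. Our map is therefore at most $2^{kN}$-to-one. Taking $n$-th roots and letting $n\to\infty$ proves the inequality.

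Since $w\ne w'$, some wall has nonzero class. Hence the two replicas in the image never coincide. If both final windings are zero, the image consists of walks on a proper induced subgraph of the connected graph of pairs. By the Perron–Frobenius theorem, this subgraph has largest eigenvalue strictly below $2\lambda_0$. ∎

*Proof of Theorem 2(a).* For the Villain model, the inversion $x\mapsto-x$ gives $\lambda_w=\lambda_{-w}$. Lemma 5 with $w'=-w$ and $m=2$ gives $\lambda_w<\lambda_0$ for $w\ne0$.

For the triangular model, write windings as triples with $w_3=-w_1-w_2$. The lattice symmetries which permute $e_1,e_2,e_3$ preserve colours, so $\lambda_w$ is symmetric in the three entries.

If $w\neq0$, there are indices with $m=w_i-w_j\ge2$. Let $w'$ be $w$ with these two entries interchanged. Let $a$ have entries $1$ at $i$, $-1$ at $j$ and $0$ at the third index. Then $w-a$ and $w'+a$ differ by the same interchange. Lemma 5 gives $\lambda_w\le\lambda_{w-a}$, strictly if $w-a=0$. Passing from $w$ to $w-a$ decreases $\sum_i w_i^2$, so repetition ends at $0$. Again $\lambda_w<\lambda_0$.

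The states with $w=0$ are connected. Hence $\lambda=\lambda_0$ is simple, and its eigenvector $\psi$ is positive on these states and zero elsewhere. We have $p=\psi^2$. ∎

### 3.2. Inequalities for the amplitudes

From now on all height functions have zero winding. The vector $\psi$ is invariant under the symmetries of Section 2.1. Put

$$f(h)=\log\frac{\psi(h)}{\psi(\phi_0)},$$

so that $f(\phi_n)=0$ for all $n$. The next inequality is of the familiar FKG type [17, 18]. We give a proof by exchange because we will need to know which walks it leaves out.

**Lemma 6.** The function $f$ is supermodular:

$$f(h)+f(g)\le f(h\vee g)+f(h\wedge g). \tag{6}$$

*Proof.* Let $B^-$ and $B^+$ be the bonds on which $h$ and $g$ disagree with negative and nonnegative level, respectively. Interchanging the two coverings on $B^-$ gives the coverings of $h\vee g$ and $h\wedge g$.

Take a double walk starting from $(h,g)$. By Lemma 1(c), no wall meets both $B^-$ and $B^+$ at time $0$. Exchange all walls which meet $B^-$ at time $0$. This defines an injection into the double walks starting from $(h\vee g,h\wedge g)$. In its image, it remains true that no wall meets both sets at time $0$.

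Give each $n$-step double walk the weight $\beta^n/n!$, and let $u_\beta=e^{\beta A}\mathbf 1$. The injection gives

$$u_\beta(h)\,u_\beta(g)\le u_\beta(h\vee g)\,u_\beta(h\wedge g).$$

As $\beta\to\infty$, the vector $e^{-\beta\lambda}u_\beta$ tends to a positive multiple of $\psi$. ∎

Let $\Lambda$ be the set of sites of colour $0$. For $S\subset\Lambda$ we identify $S$ with the height function $\phi_0+q\mathbf 1_S$. These are the states between $\phi_0$ and $\phi_1$. They form a hypercube of degree $N/q$ in the flip graph, whose maximum degree is $2N/q$. Therefore

$$N/q\le\lambda\le2N/q . \tag{7}$$

By symmetry, every single flip from a flat state multiplies $\psi$ by the same factor $\rho$. The eigenvalue equation at a flat state reads $\lambda=2N\rho/q$, so $\rho\ge1/2$. By (6), the ratio $\psi(S\cup\{v\})/\psi(S)$ increases with $S\subset\Lambda\setminus\{v\}$, from $\rho$ to $1/\rho$. Hence

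$$\frac12\le\frac{\psi(S\cup\{v\})}{\psi(S)}\le2 . \tag{8}$$

Let $h^v$ denote $h$ with the free site $v$ flipped. Consider the Markov process on height functions which jumps from $h$ to $h^v$ at rate $\psi(h^v)/\psi(h)$. Its total jump rate is always $\lambda$. A path from $h$ to $h'$ during $[0,\delta]$ thus has density

$$e^{-\lambda\delta}\,\psi(h')/\psi(h) \tag{9}$$

with respect to the Lebesgue measure on its jump times.

**Lemma 7.** Start the process from any $S\subset\Lambda$. The probability that $v$ flips during $[0,\delta]$ is at most $4\delta$ if $v\notin\Lambda$, and at most $26\delta$ if $v\in\Lambda$.

*Proof.* Suppose $h\le g$ and $h(v)=g(v)$. If $v$ can be raised in $h$, it can be raised in $g$, and by (6) the rate in $g$ is at least as large. The reverse comparison holds for lowering. The standard monotone coupling [19] therefore preserves the order $h\le g$.

Starting from a flat state, the expected total number of flips is $\lambda\delta$. By translation symmetry and (7), the expected number at any one site is at most $q\lambda\delta/N\le2\delta$. Now $\phi_0\le S\le\phi_1$, and the three functions agree at $v\notin\Lambda$. Comparison with the processes from $\phi_1$ and from $\phi_0$ gives the bound $4\delta$.

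Let $v\in\Lambda$. Some neighbour of $v$ flips with probability at most $24\delta$. If $v$ flips before all its neighbours, deleting this first flip gives a valid path from $S^v$ with the same endpoint. By (8) and (9), such paths have total probability at most $\delta\,\psi(S^v)/\psi(S)\le2\delta$. ∎

### 3.3. Probability and the number of free spins

The key step is to show that (6) is strict by an amount independent of $L$. For distinct $x,y\in\Lambda$ and $T\subset\Lambda\setminus\{x,y\}$, write

$$\Delta f=f(T\cup\{x,y\})+f(T)-f(T\cup\{x\})-f(T\cup\{y\}).$$

We use the same notation for other functions on subsets of $\Lambda$.

**Lemma 8.** For all such $x,y,T$, we have $\Delta f\ge\frac{\varepsilon}{2}\,\Delta F$.

*Proof.* Counting local extrema gives

$$F(S)=\frac Nq+\#\{z:\chi(z)=1,\ {\rm In}(z)\subset S\}+\#\{z:\chi(z)=q-1,\ {\rm Out}(z)\cap S=\emptyset\}. \tag{10}$$

Only common neighbours of $x$ and $y$ contribute to $\Delta F$. There are at most two, and each contributes $0$ or $1$. If $\Delta F=0$, the claim follows from (6). Otherwise some common neighbour $z$ is free in $T\cup\{x,y\}$ or in $T$, and it suffices to prove $\Delta f\ge\varepsilon$.

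Apply the injection of Lemma 6 to $h=T\cup\{x\}$ and $g=T\cup\{y\}$. Here $B^+$ consists of the bonds at $x$, and $B^-$ of the bonds at $y$. Regard the weight $\beta^n/n!$ as the volume of $n$ ordered flip times in $[0,\beta]$, and normalize the weights of the double walks starting from $(T\cup\{x,y\},T)$. As $\beta\to\infty$, their law on a fixed interval $[0,\delta]$ converges to that of two independent processes (9). This follows from

$$u_{\beta-\delta}(h')/u_\beta(h)\longrightarrow e^{-\lambda\delta}\psi(h')/\psi(h).$$

Let $K$ consist of $z$ and its neighbours. Let $\mathcal E$ be the following event on $[0,\delta]$: the site $z$ flips exactly twice in the replica where it is free, and no other flip occurs in $K$ in either replica.

On $\mathcal E$, the bonds $zx$ and $zy$ remain elements until the first flip of $z$, which links them by rule 3. One wall then meets both $B^+$ and $B^-$ at time $0$. Thus $\mathcal E$ is disjoint from the image of the injection, and

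$$e^{-\Delta f}\le1-\mathbb P(\mathcal E).$$

Take $\delta=1/200$. The set $K$ has at most three sites in $\Lambda$ and at most four outside it. By Lemma 7, each replica has no flip in $K$ with probability at least $1-94\delta>1/2$. In the replica where $z$ is free, we may insert two flips of $z$ into such a path at arbitrary times. This does not change the density (9). Hence

$$\mathbb P(\mathcal E)\ge\frac{\delta^2}{2}\cdot\frac14>\varepsilon ,$$

and so $\Delta f\ge\varepsilon$. ∎

*Proof of the upper bound in (5).* Put $G(S)=f(S)+\frac\varepsilon2D(S)$. By Lemma 8 all second differences of $G$ are nonnegative, so $G$ is supermodular. Consequently a union of maximizers of $G$ is a maximizer.

We now compare a maximizer with its translates, as in Aubry–Mather theory [20]. If a nonempty set maximizes $G$, so does the union of its translates, which is $\Lambda$. Since $G(\emptyset)=G(\Lambda)=0$, the maximum is zero. Thus

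$$f(S)\le-\frac\varepsilon2D(S). \tag{11}$$

By symmetry, (11) holds for the states between $\phi_n$ and $\phi_{n+1}$, for every $n$.

We cut a general $h$ into layers

$$h^{(n)}=(h\vee\phi_n)\wedge\phi_{n+1}=\phi_n+q\mathbf 1_{S_n},\qquad S_n=\{x:\chi(x)\equiv n,\ h(x)>n\}.$$

Applying (6) to $h\wedge\phi_{n+1}$ and $\phi_n$ gives

$$f(h\wedge\phi_{n+1})-f(h\wedge\phi_n)\le f(h^{(n)}).$$

The function $h\wedge\phi_n$ is flat for very negative $n$ and equals $h$ for large $n$. Summing over $n$, we find $f(h)\le\sum_nf(h^{(n)})$.

Next we show that $D$ is additive over the layers. We have $i_x=|{\rm In}(x)\cap S_n|$ for $n=h(x)-1$. For every other $n\equiv\chi(x)-1$, this intersection has $0$ or $k$ members. In the same way $o_x=|{\rm Out}(x)\setminus S_n|$ for $n=h(x)+1-q$, and this number is $0$ or $k$ for every other $n\equiv\chi(x)+1$. Thus (4) becomes

$$kD(h)=\sum_n\Bigg(\sum_{\chi(x)\equiv n+1}\big[\,|{\rm In}(x)\cap S_n|\,\big]+\sum_{\chi(x)\equiv n-1}\big[\,|{\rm Out}(x)\setminus S_n|\,\big]\Bigg).$$

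The same formula applied to $h^{(n)}$ shows that the $n$-th term equals $kD(h^{(n)})$. Hence $D(h)=\sum_nD(h^{(n)})$, and (11) gives $f(h)\le-\frac\varepsilon2D(h)$. Since $p/p_{\max}=e^{2f}$, the bound follows. ∎

*Proof of the lower bound in (5).* Suppose one round of the flattening procedure takes $h$ to $h'$ by lowering $s$ sites. They can be lowered in any order, so $(e^A)_{hh'}\ge s!/s!=1$. Hence $e^\lambda\psi(h)\ge\psi(h')$.

Any two sites are joined by at most $L$ bonds, so there are at most $(q-1)L$ rounds. By (7),

$$2f(h)\ge-2\lambda(q-1)L\ge-3NL .$$

This completes the proof of Theorem 2. ∎

*Proof of Theorem 3(a).* Each site of $\Lambda$ shares a neighbour with at most six other sites of $\Lambda$, and $|\Lambda|\ge N/4$. Hence we can choose $S\subset\Lambda$ with $j$ sites, no two of which share a neighbour. Equation (10) gives $D(S)=kj$, and (8) gives $\psi(S)/\psi(\phi_0)\ge2^{-j}$. ∎

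### 3.4. Superexponentially suppressed states

It remains to prove Theorem 3(b). Let ${\rm dist}(x,y)$ be the length of a shortest directed path from $x$ to $y$ on the torus. A bond can be reversed by going around a face, so

$$\|x-y\|_\infty\le{\rm dist}(x,y)\le6\|x-y\|_\infty ,$$

where $\|\cdot\|_\infty$ is measured on the torus. The function $q\ell-{\rm dist}(x,0)$ is congruent to $\chi(x)$ and satisfies (3) with $w=0$. Define the *pyramid*

$$P_\ell=\phi_0\vee\big(q\ell-{\rm dist}(\cdot,0)\big).$$

It differs from $\phi_0$ only where ${\rm dist}(x,0)\le q(\ell-1)$. These sites and their neighbours number at most $64\ell^2$, so $D(P_\ell)\le64\ell^2$. Its probability is positive by Theorem 2(a). We bound it in three steps.

**Step 1. From one pyramid to an array.** For large $\ell\le L$, choose a grid $X\subset\Lambda$ such that ${\rm dist}(x,X)\le\ell$ for all $x$ and $|X|\le CN/\ell^2$. Here $C$ is an absolute constant. The maximum of the translates of $P_\ell$ centred on $X$ is

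$$h_*=q\ell-{\rm dist}(\cdot,X).$$

We have proved $f\le0$, so (6) implies $f(h\vee g)\ge f(h)+f(g)$. Therefore

$$|X|\,f(P_\ell)\le f(h_*). \tag{12}$$

**Step 2. States near the array have few free spins.** We first define families of directed *lines*. On the triangular lattice a line repeats one of the steps $e_i$, which gives three families. On the square lattice a directed path alternates between horizontal and vertical steps, and either sign is allowed at each step. A line uses a fixed sign for each of the two kinds, which gives four families. Each family partitions the sites into closed lines.

Let $\eta>0$ be a small constant, and put $r=\lfloor\eta\ell\rfloor$ and $s=\lfloor\eta r\rfloor$. We take $\ell_0$ so large that $s\ge\eta^2\ell/2\ge1$. A *run* is a maximal stretch $x_0,\dots,x_n$ of a line, with $n\ge r$, on which all bonds are satisfied in $h_*$. A run cannot close on itself, because $h_*$ is periodic.

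Every site $x$ with ${\rm dist}(x,X)\ge3r$ lies on a run. To see this, take a shortest directed path from $x$ to $X$. On the triangular lattice, move the steps of its most frequent direction to the front. On the square lattice, reorder the horizontal steps among themselves and the vertical steps among themselves, so that the more frequent sign comes first. The result is a shortest path whose first $r$ steps follow a line, and $h_*$ increases by one at each step.

The remaining sites number at most $|X|(6r)^2\le36C\eta^2N$.

Now let $h$ be obtained from $h_*$ by at most $R$ flips. Put $\xi=(h_*-h)/q$, so that $\sum_x|\xi(x)|\le R$. On a run, for $0\le j<s$, the number of bonds between $x_j$ and $x_{n-j}$ which are unsatisfied in $h$ equals

$$\xi(x_{n-j})-\xi(x_j).$$

At a free site, either all incoming or all outgoing bonds are unsatisfied. So each free site among $x_s,\dots,x_{n-s}$ is an endpoint of one of these bonds. Averaging over $j$, the number of these free sites is at most

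$$\frac2s\sum_{x\in{\rm run}}|\xi(x)| .$$

Each run has $2s$ further sites. The runs of one family are disjoint, so there are at most $N/r$ of them. Summing over at most four families gives

$$F(h)\le36C\eta^2N+8\eta N+\frac{8R}{s}.$$

Fix $\eta$ with $36C\eta^2+8\eta\le1/16$, and put $R=\lfloor sN/128\rfloor$. By (7), every state within $R$ flips of $h_*$ satisfies $F(h)\le N/8\le\lambda/2$.

**Step 3. Bound on the amplitude.** By Step 2, at most $(\lambda/2)^R$ walks of length $R$ start from $h_*$. Since $\psi\le\psi(\phi_0)$,

$$\psi(h_*)=\lambda^{-R}(A^R\psi)(h_*)\le2^{-R}\psi(\phi_0).$$

Together with (12), this gives

$$2f(P_\ell)\le-\frac{2R\log2}{|X|}\le-c\ell^3 ,$$

because $R$ is at least a positive constant times $N\ell$ and $|X|\le CN/\ell^2$. This proves Theorem 3(b). ∎

## 4. Conclusion

In this paper we analyzed the output of adiabatic quantum annealing for the triangular antiferromagnet and the Villain model. The states which appear are those of zero winding, and the most probable ones are exactly the maximum free spin states. The deficit of free spins gives an exponential upper bound on the probability, uniformly in the system size.

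The deficit does not determine the order of the probabilities. A pyramid of size $\ell$ removes only $O(\ell^2)$ free spins, yet it is suppressed by a factor of at least $e^{c\ell^3}$. As a result, the expected number of annealing runs needed to obtain the rarest accessible state is $\exp[\Theta(N^{3/2})]$. A uniform sampler needs at most $2^N$ runs on average for any prescribed ground state.

Several questions remain. The constant $\varepsilon$ has not been optimized. Our bounds concern individual states and do not address long-range order in a typical output. The kagome antiferromagnet, which is also discussed in Ref. [4], is not covered, because its hexagons are unfrustrated and the height representation used here does not apply. Finally, we have taken the adiabatic limit at fixed $N$, and it is open how long the annealing must last before the $N^{3/2}$ law sets in.
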